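\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\diag}{diag}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Coro}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remk}[Thm]{Remark}

\begin{document}

\title[Singularities of third secant varieties]{On singularities of third secant varieties of Veronese embeddings: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Han's description of the singular locus of $\sigma_3(v_d(\PP^n))$ for all $d\ge3$ and $n\ge2$. One matrix identity proves smoothness at every form of border rank three that is not a binary quartic. The proof needs no theorem on defining equations, no classification of orbits, no Hilbert scheme and no computer calculation.
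\end{abstract}

\keywords{singular locus, secant variety, Veronese embedding, Hankel matrix}
\subjclass[2020]{14N07, 14M12, 15A69}
\maketitle
\tableofcontents

\section{Introduction}

Let $V$ be a complex vector space of dimension $n+1$, and let $X=v_d(\PP V)\subset\PP S^dV$ be the Veronese variety of $d$-th powers. Its \emph{$k$-th secant variety} $\sigma_k(X)$ is the projectivization of the cone
\begin{equation}\label{cone}
\Sigma_k=\overline{\{\ell_1^d+\cdots+\ell_k^d \mid \ell_1,\dots,\ell_k\in V\}}\subset S^dV
\end{equation}
of forms of border rank at most $k$. If $\sigma_k(X)$ does not fill the ambient space, it is singular along $\sigma_{k-1}(X)$, and the problem is to find its other singular points. There are none when $n=1$ or $d=2$ \cite[Chapter 1]{IK}, or when $k=2$ \cite{Kan}. Han \cite[Theorem 2.1]{Han} solved the case $k=3$: other singular points exist exactly when $d=4$ and $n\ge3$, and they are binary quartics.

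Han's proof rests on the scheme-theoretic equations of Landsberg and Ottaviani \cite{LO} and on the normal forms of Landsberg and Teitler \cite{LT}. It computes conormal spaces type by type, and it treats $d=3$ by a computer calculation with the Aronhold invariant. Parts of the theorem have since been recovered from more general results. Furukawa and Han \cite[Theorem 1]{FH} treat the points given by binary forms, for every $k$. Choi, Lacini, Park and Sheridan \cite[Theorem D and Corollary E]{CLPS} compare $\sigma_k$ with a projective bundle over the Hilbert scheme of $k$ points when the embedding is $(2k-1)$-very ample. Together with the smoothness of the Hilbert scheme of three points, this gives the range $d\ge5$, but not $d=3,4$. Related results appear in \cite{BK} for high degree and in \cite{JJ} for Segre embeddings.

Here we prove the whole theorem directly from \eqref{cone}. The idea is to write down a polynomial map $\Phi$ from an affine space to $\Sigma_3$ and, by Cramer's rule, a local right inverse $\Psi$. The identity $\Phi\circ\Psi=\mathrm{id}$ forces smoothness. By density it needs to be checked only on actual sums of three powers, where it is a computation with diagonal matrices. This handles all degrees and all $n$ together, cubics included. Only binary quartics remain, and two short tangent space estimates settle them (see Figure \ref{table}).

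Several ingredients are borrowed. The matrices that define $\Psi$ come from tensor decomposition, in the tradition of Prony and Sylvester; see Strassen \cite{Str} and especially Brachat, Comon, Mourrain and Tsigaridas \cite[Section 4]{BCMT}, who reconstruct a functional from such matrices. The extension in Lemma \ref{extension} is known in the language of finite schemes \cite{BGI,BB,BBM}. For binary quartics we use reduced versions of Han's conormal computation and of the moving tangent argument of \cite{FH}. Our contribution is to use the reconstruction formula as a local right inverse, and to reach every point needed by a direct limit argument.

\section{Singular locus of the third secant of $v_d(\PP^n)$}

Assume from now on that $d\ge3$ and $n\ge2$. A form is \emph{binary} if it lies in $S^dU$ for some two-dimensional subspace $U\subset V$. For $d=4$, let $\mathcal D_4$ be the set of points of $\sigma_3(X)\setminus\sigma_2(X)$ represented by binary forms. These are the degenerate quartics of \cite{Han}.

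\begin{Thm}[Han]\label{main}
Let $X=v_d(\PP^n)$ with $d\ge3$ and $n\ge2$. Then, as sets,
\[
\Sing(\sigma_3(X))=
\begin{cases}
\mathcal D_4\cup\sigma_2(X)&\text{if $d=4$ and $n\ge3$,}\\
\sigma_2(X)&\text{otherwise.}
\end{cases}
\]
\end{Thm}

\begin{figure}[!htb]
\centering
\begin{tabular}{|l|c|c|}
\hline
\textbf{Points of $\sigma_3(X)$}&\textbf{Type}&\textbf{Reference}\\ \hline
In $\sigma_2(X)$&singular&Lemma \ref{basic}\\ \hline
Outside $\sigma_2(X)$, not binary quartics&smooth&Lemma \ref{extension}, Proposition \ref{criterion}\\ \hline
In $\mathcal D_4$, $n=2$&smooth&Proposition \ref{quartic}\\ \hline
In $\mathcal D_4$, $n\ge3$&singular&Proposition \ref{quartic}\\ \hline
\end{tabular}
\caption{The parts of the proof.}\label{table}
\end{figure}

\subsection{Preliminaries}

We work with the reduced irreducible cones $\Sigma_k$, since $\sigma_k(X)$ is smooth at $[f]$ if and only if $\Sigma_k$ is smooth at $f$. We write $T_f\Sigma_k$ for the Zariski tangent space. We use two textbook facts about a polynomial map between complex affine spaces. First, its image contains a dense open subset of its Zariski closure, so the closure in \eqref{cone} is also the Euclidean closure. Second, the dimension of that closure is the maximal rank of the differential.

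\begin{Lem}\label{basic}
The cone $\Sigma_3$ has dimension $3n+3$ and is singular along $\Sigma_2$. For $d=3$, every binary form lies in $\Sigma_2$.
\end{Lem}

\begin{proof}
Let $x_0,\dots,x_n$ be a basis of $V$. At $(x_0,x_1,x_2)$, the image of the differential of $(\ell_1,\ell_2,\ell_3)\mapsto\sum\ell_i^d$ is spanned by the $3n+3$ distinct monomials $x_i^{d-1}x_j$ with $i\le2$. The monomial $x_0^{d-2}x_1x_2$ is not among them, so $\dim\Sigma_3=3n+3<\dim S^dV$. If $f\in\Sigma_2$, then $f+\CC\ell^d\subset\Sigma_3$ for all $\ell$. The powers $\ell^d$ span $S^dV$, so $T_f\Sigma_3=S^dV$.

Finally, let $\dim U=2$. At a basis $(\ell,m)$ of $U$, the differential of $(\ell,m)\mapsto\ell^3+m^3$ has image $\ell^2U+m^2U=S^3U$. Hence $S^3U\subset\Sigma_2$.
\end{proof}

We regard forms as linear functionals. Choose a basis $x_0,\dots,x_n$ of $V$, with dual basis $y_0,\dots,y_n$. Identify $S^dV$ with the dual of $S^dV^\vee$ so that $\ell^d$ is evaluation at $\ell$. Put $R=\CC[y_1,\dots,y_n]$, and let $R_{\le e}$ be the space of polynomials of degree at most $e$. Setting $y_0=1$ identifies $S^eV^\vee$ with $R_{\le e}$. Thus a form $f$ is a functional on $R_{\le d}$, and $(x_0+\sum_i y_i(a)x_i)^d$ is the evaluation $\ev_a$ at $a\in\CC^n$. For every choice of basis, the functionals
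\begin{equation}\label{sums}
w_1\ev_{a_1}+\cdots+w_k\ev_{a_k}\qquad(w_j\in\CC,\ a_j\in\CC^n)
\end{equation}
are dense in $\Sigma_k$. If a subspace $U\subset V$ has annihilator $K\subset V^\vee=R_{\le1}$, then
\begin{equation}\label{subspace}
f\in S^dU\iff f(K\cdot R_{\le d-1})=0,
\end{equation}
because $K\cdot S^{d-1}V^\vee$ is the kernel of the restriction $S^dV^\vee\to S^dU^\vee$.

For a linear functional $\lambda$ on the whole of $R$, the kernel of the bilinear form $(g,g')\mapsto\lambda(gg')$ is an ideal. We denote the quotient algebra by
\[
A_\lambda=R/\{g\in R\mid\lambda(gR)=0\}.
\]
The functional $\lambda$ descends to $A_\lambda$, and the form $\lambda(gg')$ is nondegenerate there.

\subsection{Reduction and proof of the main theorem}

We first attach an algebra to each point of $\Sigma_3$.

\begin{Lem}\label{extension}
Let $f\in\Sigma_3$. For a suitable basis of $V$, the functional $f$ extends to a functional $\lambda$ on $R$ such that $\dim A_\lambda\le3$ and the algebra $A_\lambda$ is generated by one element $t\in R_{\le1}$.
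\end{Lem}

\begin{proof}
Write $f=\lim_\nu f_\nu$, where $f_\nu=\ell_{\nu1}^d+\ell_{\nu2}^d+\ell_{\nu3}^d$ and $\ell_{\nu j}\neq0$. After passing to a subsequence, the three points $[\ell_{\nu j}]$ converge in $\PP V$. Choose the basis so that $y_0$ vanishes at none of the limits. For large $\nu$, the form $f_\nu$ is then the restriction of a functional $\lambda_\nu=\sum_{j=1}^3w_{\nu j}\ev_{a_{\nu j}}$ on $R$, where the points $a_{\nu j}$ converge in $\CC^n$.

Although the weights may be unbounded, $\lambda_\nu(g)$ converges for every monomial $g$. This is given when $\deg g\le d$. Otherwise write $g=s_1s_2s_3g'$, where each $s_j$ is a variable. Then
\[
\lambda_\nu\Bigl(g'\prod_{j=1}^3\bigl(s_j-s_j(a_{\nu j})\bigr)\Bigr)=0.
\]
Expanding expresses $\lambda_\nu(g)$, with convergent coefficients, through values of $\lambda_\nu$ on monomials of lower degree. So convergence follows by induction on the degree. The limit $\lambda$ extends $f$. Every $4\times4$ determinant $\det(\lambda_\nu(g_ig'_j))$ with $g_i,g'_j\in R$ vanishes, so the same is true for $\lambda$. Hence $\dim A_\lambda\le3$.

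The image of $R_{\le1}$ generates $A_\lambda$. If this image has dimension at most two, it is spanned by $1$ and some $t$, and we are done. Otherwise it is all of $A_\lambda$, and any algebra generator will do. Splitting into local factors shows that a three-dimensional commutative $\CC$-algebra is either $\CC[z]/(p)$ for a cubic $p$, or $\CC[z,z']/(z,z')^2$. In the second case $\lambda$ would kill a nonzero element $g$ of the two-dimensional maximal ideal. Since $gA_\lambda=\CC g$, this would contradict nondegeneracy.
\end{proof}

We now deduce the theorem from Propositions \ref{criterion} and \ref{quartic}, which are proved in the next two subsections.

\begin{proof}[Proof of Theorem \ref{main}]
The points of $\Sigma_2$ are singular by Lemma \ref{basic}. Let $f\in\Sigma_3\setminus\Sigma_2$, and take $\lambda$ and $t$ from Lemma \ref{extension}. As $f\notin\Sigma_2$, Proposition \ref{criterion}(a) gives $\dim A_\lambda=3$. So $1,t,t^2$ is a basis of $A_\lambda$.

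By Proposition \ref{criterion}(b), the point $f$ is smooth if $R_{\le e}\to A_\lambda$ is onto for some $e$ with $2e+1\le d$. If $f$ is not binary, take $e=1$: otherwise the kernel of $R_{\le1}\to A_\lambda$ would have codimension two, and $f$ would be binary by \eqref{subspace}. If $d\ge5$, take $e=2$. Since binary cubics lie in $\Sigma_2$, only the points of $\mathcal D_4$ remain. By Proposition \ref{quartic}, they are smooth for $n=2$ and singular for $n\ge3$.
\end{proof}

\subsection{Smooth points: a local right inverse}

The following criterion holds for every $k$.

\begin{Prop}\label{criterion}
Let $\lambda$ be a nonzero functional on $R$ and let $f$ be its restriction to $R_{\le d}$. Suppose that $A_\lambda$ has finite dimension $k$ and is generated by some $t\in R_{\le1}$.
\begin{itemize}
\item[(a)] The form $f$ lies in $\Sigma_k$.
\item[(b)] If $R_{\le e}\to A_\lambda$ is onto for some $e$ with $2e+1\le d$, then $\Sigma_k$ is smooth at $f$.
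\end{itemize}
\end{Prop}

\begin{proof}
Let $P$ be the affine space of triples $(N,r,u)$, where $N$ is a $k\times k$ matrix, $r=(r_1,\dots,r_n)$ consists of polynomials of degree less than $k$ in one variable, and $u$ is a row vector of length $k$. With $\varepsilon=(1,0,\dots,0)^T$, define a polynomial map $\Phi\colon P\to S^dV$ by
\[
\Phi(N,r,u)(g)=u\;g\bigl(r_1(N),\dots,r_n(N)\bigr)\,\varepsilon\qquad(g\in R_{\le d}).
\]
If $N$ is diagonalizable with eigenvalues $\tau_1,\dots,\tau_k$, this functional is a linear combination of the evaluations at the points $r(\tau_j)$. Diagonalizable matrices are dense, so $\Phi(P)\subset\Sigma_k$.

(a) Choose $b_1=1,b_2,\dots,b_k\in R$ giving a basis of $A_\lambda$. Let $N$ be the matrix of multiplication by $t$, choose $r_i$ with $y_i=r_i(t)$ in $A_\lambda$, and put $u=(\lambda(b_1),\dots,\lambda(b_k))$. Then $g(r_1(N),\dots,r_n(N))\varepsilon$ is the coordinate vector of $g$ in $A_\lambda$. Hence $f=\Phi(N,r,u)\in\Sigma_k$.

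(b) Now take the $b_i$ in $R_{\le e}$. For $h\in S^dV$ and $s\in R_{\le1}$, put
\[
M_h(s)=\bigl(h(s\,b_ib_j)\bigr)_{1\le i,j\le k},\qquad N_h(s)=M_h(1)^{-1}M_h(s).
\]
The first matrix is defined because $2e+1\le d$, and the second wherever $M_h(1)$ is invertible. Let $\Omega\subset\Sigma_k$ be the open set where $M_h(1)$ is invertible and the vectors $N_h(t)^i\varepsilon$, $0\le i<k$, form a basis of $\CC^k$. Then $f\in\Omega$. Indeed, $M_f(1)$ is the Gram matrix of the nondegenerate form on $A_\lambda$, and $N_f(t)$ is the matrix of multiplication by the generator $t$.

For $h\in\Omega$ there are unique polynomials $r_{h,1},\dots,r_{h,n}$ of degree less than $k$ such that
\begin{equation}\label{interpolation}
r_{h,i}\bigl(N_h(t)\bigr)\,\varepsilon=N_h(y_i)\,\varepsilon.
\end{equation}
By Cramer's rule their coefficients are regular functions of $h$. So we have a morphism
\[
\Psi\colon\Omega\to P,\qquad\Psi(h)=\bigl(N_h(t),\ r_h,\ (h(b_1),\dots,h(b_k))\bigr).
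\]

We claim that $\Phi(\Psi(h))=h$ on $\Omega$. By density, we may assume that $h=\sum_jw_j\ev_{a_j}$ as in \eqref{sums}. Let $B$ be the matrix with $j$-th row $(b_1(a_j),\dots,b_k(a_j))$. Put $w=(w_1,\dots,w_k)$, and $D(g)=\diag(g(a_1),\dots,g(a_k))$ for $g\in R$. Then $M_h(s)=B^T\diag(w)D(s)B$. In particular $B$ and $\diag(w)$ are invertible, and
\[
N_h(s)=B^{-1}D(s)B,\qquad B\varepsilon=(1,\dots,1)^T,\qquad(h(b_1),\dots,h(b_k))=wB.
\]
Multiplying \eqref{interpolation} by $B$ gives $r_{h,i}(t(a_j))=y_i(a_j)$ for all $j$. Thus $r_{h,i}(N_h(t))=B^{-1}D(y_i)B$, and
\[
\Phi(\Psi(h))(g)=wB\cdot B^{-1}D(g)B\cdot\varepsilon=\sum_jw_j\,g(a_j)=h(g).
\]
This proves the claim.

Differentiating the claim at $f$ shows that $T_f\Sigma_k$ lies in the image of the differential of $\Phi$ at $\Psi(f)$. Therefore $\dim T_f\Sigma_k\le\dim\overline{\Phi(P)}\le\dim\Sigma_k$, and $f$ is a smooth point.
\end{proof}

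\begin{Remk}
The proof of Lemma \ref{extension} also works with two points in place of three. Proposition \ref{criterion} with $k=2$ and $e=1$ then gives Kanev's result \cite{Kan} that $\sigma_2(X)\setminus X$ is smooth, for $d\ge3$. For $k=4$ the algebra need not have a single generator, as $\CC[z,z']/(z^2,z'^2)$ shows.
\end{Remk}

\subsection{Exceptional case: binary quartics}

\begin{Prop}\label{quartic}
Let $d=4$ and let $U\subset V$ have dimension two.
\begin{itemize}
\item[(a)] If $n=2$, then $\Sigma_3$ is smooth at every $f\in(S^4U\cap\Sigma_3)\setminus\Sigma_2$.
\item[(b)] If $n\ge3$, then $S^4U\subset\Sing(\Sigma_3)$.
\end{itemize}
\end{Prop}

\begin{proof}
(a) Take $\lambda$ and $t$ from Lemma \ref{extension}. By Proposition \ref{criterion}(a) we have $\dim A_\lambda=3$, so the Gram matrix $G=(f(t^{i+j}))_{0\le i,j\le2}$ is invertible. Let $s\in R_{\le1}$ span the annihilator of $U$, and let $g,g'\in sR_{\le1}$. For $h\in S^4V$, consider the $4\times4$ matrix
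\[
\bigl(h(pq)\bigr),\qquad p=1,t,t^2,g,\qquad q=1,t,t^2,g'.
\]
Its determinant vanishes on combinations of three evaluations, and hence on $\Sigma_3$. At $h=f$ its last row and column are zero, by \eqref{subspace}. So the differential of the determinant at $f$ is $h\mapsto\det(G)\,h(gg')$. The products $gg'$ span the six-dimensional space $s^2R_{\le2}$, and every element of $T_f\Sigma_3$ must annihilate this space. Hence $\dim T_f\Sigma_3\le15-6=9=\dim\Sigma_3$.

(b) Fix $0\ne\ell\in U$, and choose a basis $x,x'$ of $U$ with $\ell=x+x'$. The map
\[
\CC\times U\times U\to S^4U,\qquad(c,m,m')\mapsto(c\ell)^4+m^4+m'^4
\]
is dominant, because its differential at $(1,x,x')$ has image $\CC\ell^4+x^3U+x'^3U=S^4U$. So a general $f\in S^4U$ has such an expression with $c\neq0$. Moving $c\ell$ in $V$ while keeping $m,m'$ fixed gives $\ell^3V\subset T_f\Sigma_3$.

Apply this to four pairwise non-proportional vectors $\ell\in U$. Their cubes span $S^3U$, so $S^3U\cdot V\subset T_f\Sigma_3$ for general $f\in S^4U$. For $n\ge3$ it follows that
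\[
\dim T_f\Sigma_3\ge5+4(n-1)>3n+3=\dim\Sigma_3.
\]
The singular locus is closed, so it contains all of $S^4U$.
\end{proof}

\subsection{Equations of the exceptional singular locus}

The exceptional case has the following simpler description, noted in \cite[Remark 4(a)]{FH}.

\begin{Coro}
For $d=4$ and $n\ge3$, the locus $\Sing(\sigma_3(X))$ consists of all binary quartics. It is the zero set of the $3\times3$ minors of the catalecticant pairing $R_{\le1}\times R_{\le3}\to\CC$, $(s,g)\mapsto f(sg)$.
\end{Coro}

\begin{proof}
By \eqref{subspace}, these minors vanish exactly on binary forms. They vanish on sums of two powers, and hence on $\Sigma_2$. So every singular point is binary by Theorem \ref{main}. The converse is Proposition \ref{quartic}(b).
\end{proof}

\end{document}
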